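\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\dlim}[1]{\varprojlim\nolimits^{#1}}

\title{Comparison of sheaf cohomology and singular cohomology with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Sheaf cohomology takes any sheaf as coefficients, but its comparison with singular cohomology is usually made only for constant sheaves. In this paper we ask when the cohomology of \emph{every} sheaf on a space can be computed on singular simplices.

We begin with some terminology. Let $X$ be a topological space and let $0\le n\le\infty$.

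Definitions: $X$ is \emph{semi-locally contractible} if every neighborhood $U$ of a point contains a neighborhood $V$ of that point such that $V\hookrightarrow U$ is null-homotopic. It is $LC^n$ if, for each finite $k\le n$, we can choose $V$ so that every map $S^k\to V$ is null-homotopic in $U$. Semi-locally contractible spaces are $LC^\infty$.

Let $SX$ be the $\Delta$-complex with one $k$-cell for each singular simplex $\sigma\colon\Delta^k\to X$ [4, Section 2.1]. Let $\eps\colon SX\to X$ be the map given by $\sigma$ on that cell. For a sheaf $\F$ of abelian groups on $X$, put
\[
H^i_\sing(X;\F)=H^i(SX;\eps^*\F).
\]
The cellular cochains of the CW complex $SX$ are the singular cochains of $X$. So for a constant sheaf $\underline A$ this is the usual group $H^i_\sing(X;A)$, and for a locally constant sheaf it is singular cohomology with local coefficients. The \emph{comparison map} is
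\[
\eps^*\colon H^i(X;\F)\to H^i_\sing(X;\F).
\]
For $i=1$ it also makes sense for a sheaf of nonabelian groups, with $H^1$ the set of isomorphism classes of torsors.

The constant case is well understood. The classical comparison theorem assumes paracompactness. Sella [16] removed this assumption, proving that $H^*(X;\underline A)\cong H^*_\sing(X;A)$ for all semi-locally contractible $X$. Petersen [14] gave a proof by hypercovers which needs only that $\varinjlim_{V\ni x}H^*_\sing(V,x;A)=0$ for all $x$. Haine, Porta and Teyssier [3, Corollary 3.31] and Land and Volpe [8, Corollary 3.24] treat constant coefficients taken from an $\infty$-category, and Lurie [9, A.4] uses the map $|\mathrm{Sing}\,X|\to X$ to compare the shape of $X$ with its homotopy type. For a general sheaf $\F$ there is an older comparison, in which one tensors $\F$ with the sheafified singular cochains [2, III.1]. That one needs paracompactifying supports, and it fails on some manifolds (example 0.1).

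Our first theorem allows arbitrary sheaves and assumes no paracompactness.

\textbf{Theorem A}: Let $\F$ be an abelian sheaf on a topological space $X$, and let $0\le n\le\infty$. Suppose each $x\in X$ has an open neighborhood $U$ satisfying one of the following conditions.

a) $U$ is locally compact, metrizable and $LC^n$.

b) $\F|_U$ is constant with value $A$, and $\varinjlim_{V\ni x}H^q_\sing(V,x;A)=0$ for $q\le n$.

Then the comparison map is bijective for $i\le n$ and injective for $i=n+1$.

Case b) contains the theorems of Sella and Petersen. The new content is case a), which puts no condition on $\F$. It covers all locally compact ANRs, of any dimension, and all manifolds, including those that are neither paracompact nor Hausdorff.

One would like to allow every sheaf on every semi-locally contractible space. This is false even for compact Hausdorff spaces (example 0.2). Among metrizable spaces we can say exactly how far the comparison goes. For $1\le n\le\infty$, say that $X$ has property $P_n$ if the comparison map is bijective for all abelian sheaves in degrees $\le n$ and for all sheaves of groups in degree $1$.

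\textbf{Theorem B}: Let $1\le n\le\infty$.

a) A locally compact metrizable space has property $P_n$ if and only if it is $LC^n$.

b) Assume the continuum hypothesis. Then a metrizable space has property $P_n$ if and only if it is locally compact and $LC^n$.

c) Let $J$ be the union of countably infinitely many unit intervals joined at one end, with the path metric. The statement that the comparison map is bijective for all abelian sheaves on $J$, in all degrees, is independent of ZFC.

In particular, the range of degrees in theorem A cannot be enlarged for any locally compact metrizable space that is $LC^n$ but not $LC^{n+1}$, where $n\ge1$. We leave one question open. Abelian sheaves alone give the homological version of $LC^n$ as a necessary condition (step 6), and we do not know whether that weaker condition is sufficient for them.

Our last theorem sharpens the result for constant coefficients. Let $\tilde C^q$ be the sheafification of the presheaf $C^q(-;A)$ of singular cochains. Sella observed that $C^q(X;A)\to\tilde C^q(X)$ need not be surjective [16, Example 0.3], and for that reason he replaced $\tilde C^\bullet$ by another resolution. We show that the classical resolution gives the right answer all the same.

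\textbf{Theorem C}: For every topological space $X$ and abelian group $A$, the map $C^\bullet(X;A)\to\tilde C^\bullet(X)$ is a quasi-isomorphism. If $X$ is semi-locally contractible, or merely satisfies Petersen's condition, then the canonical map $H^i(\tilde C^\bullet(X))\to H^i(X;\underline A)$ is an isomorphism for all $i$.

We first prove theorem C and explain why the classical resolution does not handle general sheaves. We then prove theorems A and B by studying the fibers of $\eps$. The use of Cantor sets there is borrowed from cohomological descent, as in [15, Lecture III]. The link between derived limits over compact subsets and set theory goes back to Marde\v si\'c and Prasolov [11]; see also Melikhov [13].

\section*{The classical resolution and the reliance on constant coefficients}

Let $N^q(U)\subset C^q(U;A)$ be the group of cochains all of whose germs vanish. Thus $c\in N^q(U)$ if and only if there is an open cover of $U$ such that $c$ vanishes on every simplex lying in a member of the cover.

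Proof of theorem C: We first show that $N^\bullet$ is contractible as a complex of presheaves. Let $\sd$ be barycentric subdivision of chains, and let $T$ be the natural homotopy with $\partial T+T\partial=1-\sd$ [4, proof of Proposition 2.21]. Neither operator enlarges the image of a chain. For $c\in N^q(U)$ and a $(q-1)$-simplex $\sigma$, put
\[
(hc)(\sigma)=\sum_{m\ge0}c(T\,\sd^m\sigma).
\]
Choose a cover for $c$ as above. For large $m$ every simplex of $\sd^m\sigma$ lies in a member of it, so the sum is finite. The cochain $hc$ vanishes on simplices lying in members of the same cover, and $h$ commutes with restriction to open subsets. Finally,
\[
(dhc+hdc)(\sigma)=\sum_{m\ge0}c\big((1-\sd)\,\sd^m\sigma\big)=c(\sigma).
\]

Now take \v Cech cohomology of the exact sequence of presheaves
\[
0\to N^q\to C^q\to C^q/N^q\to0.
\]
The quotient is separated, so $\check H^0(X;C^q/N^q)=\tilde C^q(X)$. For a cover $\{U_j\}$, the \v Cech complex of $C^q$ is a product, over the $q$-simplices $\sigma$, of the cochain complexes of the full simplices on the sets $\{j:\sigma(\Delta^q)\subset U_j\}$. Hence $\check H^1(X;C^q)=0$, and $C^q(X;A)\to\check H^0(X;C^q)$ is onto. We obtain an exact sequence of complexes
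\[
0\to N^\bullet(X)\to C^\bullet(X;A)\to\tilde C^\bullet(X)\to\check H^1(X;N^\bullet)\to0.
\]
Both outer complexes are contracted by $h$, which proves the first assertion.

The presheaf $C^\bullet(-;A)$ satisfies descent for hypercovers [14, Proposition 3.1]. This says that the composite $C^\bullet(X;A)\to\tilde C^\bullet(X)\to R\Gamma(X;\tilde C^\bullet)$ is a quasi-isomorphism, so the second map is one too. Under Petersen's condition $\tilde C^\bullet$ resolves $\underline A$, and the second assertion follows. \qed

For a closed set $B\subset X$ and a group $A$, write $A_B$ for the direct image of the constant sheaf on $B$.

Example 0.1: Let $X$ be a manifold which is not normal, such as the Pr\"ufer surface, and take $A=\Z$. We give a sheaf $\F$ whose cohomology is not computed by the resolution $\tilde C^\bullet\otimes\F$.

Choose disjoint closed sets $B,B'$ that have no disjoint neighborhoods, and let $\F$ be the kernel of $\underline\Z\to\Z_{B\cup B'}$. Let $\alpha\in H^1(X;\F)$ be the coboundary of the section equal to $1$ on $B$ and $0$ on $B'$. If $\alpha$ came from $H^1(\Gamma(X;\tilde C^\bullet\otimes\F))$, it would vanish in $H^1(X;\tilde C^0\otimes\F)$. Since $\tilde C^0$ is the sheaf of all functions, there would then be a function $X\to\Z$ equal to $1$ near $B$ and to $0$ near $B'$. This is a contradiction. \qed

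Theorem A does apply to this $X$ and $\F$. The next example shows that it needs some hypothesis beyond local contractibility.

Example 0.2: The cube $X=[0,1]^{\omega_1}$ is compact Hausdorff and has a basis of convex open sets. The characteristic functions of the ordinals $\alpha\le\omega_1$ form a closed subspace $B\cong\omega_1+1$. Let $\chi\colon B\to\Z$ be $1$ at $\omega_1$ and $0$ elsewhere. It is sequentially continuous but not continuous. A closed subset of a CW complex is a sequential space, so $\chi\eps$ is continuous on $\eps^{-1}B$. It is therefore an element of $H^0_\sing(X;\Z_B)$ outside the image of the comparison map. \qed

\section*{The proof}

A \emph{space over $X$} is a space $P$ with a map to $X$. We write $P_x$ for its fiber over $x$, and we write $\F$ also for the pullback of $\F$ to $P$. Maps and homotopies \emph{over $X$} are those which commute with the maps to $X$. A \emph{compact ENR} is a retract of a finite simplicial complex. By a \emph{profinite} space we mean one homeomorphic to a closed subset of the Cantor set. Every nonempty compact metrizable space is a quotient of the Cantor set.

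We use the following standard facts.

(R1) A map from a closed subset of a metrizable space to a compact ENR extends to a neighborhood. If $K$ and $P_0\subset P$ are compact ENRs, so is $K\cup_gP$ for any map $g\colon P_0\to K$ [5, Chapter VI].

(R2) (Kuratowski, Dugundji) If $X$ is metrizable and $LC^n$, then a map to $X$ from a closed subset of a compact polyhedron of dimension $\le n+1$ extends to a neighborhood [5, V.2].

(S1) A section of a sheaf over a compact subset of a Hausdorff space, or over a closed subset of a paracompact space, extends to a neighborhood. In particular a flasque sheaf is soft on such a subset [7, Section 2.5].

(S2) For a map of compact Hausdorff spaces, the stalks of the higher direct images are the cohomology groups of the fibers [7, Sections 2.5--2.7]. Consequently, maps of compact Hausdorff spaces that are homotopic over $X$ induce the same map on $H^*(-;\F)$.

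(L) The derived limits $\dlim p$ of an inverse system over a directed set depend only on the associated pro-group [10, Chapter 15]. For $p>0$ they vanish on towers of surjections. They also vanish on any system whose limit surjects onto its limit over each downward closed set of indices [6, Section 1].

In steps 1 and 2 the space $X$ is arbitrary, and we reduce the comparison to a local question. Steps 3 and 4 answer that question and prove theorem A. Steps 5 and 6 prove theorem B. It suffices throughout to treat finite $n$.

\textbf{Step 1}: We show that compact ENRs lift to $SX$ in an essentially unique way.

Let $N$ be a finite $\Delta$-complex over $X$. Each simplex of $N$ determines a singular simplex of $X$, so there is a tautological map $t_N\colon N\to SX$ over $X$. It is compatible with passing to subcomplexes. For a finite subcomplex $K\subset SX$, the map $t_K$ is the inclusion.

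Give the barycentric subdivision $\sd N$ its usual vertex ordering, by dimension of faces. There is a $\Delta$-complex structure on $N\times[0,1]$ which is $\sd N$ at one end and $N$ at the other. It is defined on simplices, compatibly with faces, in [4, proof of Proposition 2.21] and [16, Construction 2.3]. Its tautological map is a homotopy over $X$ between $t_{\sd N}$ and $t_N$.

Lemma 1.1: Let $P$ be a compact ENR over $X$. There is a map $P\to SX$ over $X$, and any two such maps are homotopic over $X$.

Proof: For existence, write $P$ as a retract of a finite simplicial complex $N$ with ordered vertices. The retraction makes $N$ a space over $X$, and we restrict $t_N$ to $P$.

For uniqueness, let $g_0,g_1$ be two such maps. They land in a finite subcomplex $K$. Attach $P\times[0,1]$ to $K$ along $g_0$ and $g_1$. The result is a compact ENR over $X$, hence a retract of a finite simplicial complex $Q$ over $X$. The inclusion $u\colon K\to Q$ is a map over $X$, and $ug_0$ is homotopic to $ug_1$ over $X$. So it suffices to find $v\colon Q\to SX$ over $X$ such that $vu$ is homotopic over $X$ to $t_K$.

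The second subdivision $\sd^2K$ is a simplicial complex. Inside the join $\sd^2K*Q$, let $M$ be the union of $Q$ and the segments from $a$ to $u(a)$, for $a\in K$. This is the mapping cylinder of $u$. It is a compact ENR over $X$, so it is a retract of an open neighborhood in the join.

For large $m\ge1$, the subcomplex $N$ of $\sd^m(\sd^2K*Q)$ generated by the simplices meeting $M$ lies in that neighborhood. The retraction makes $N$ a space over $X$, and $N$ contains $\sd^{m+2}K$ as a subcomplex. Put $v=t_N|_Q$. Then $t_N|_M$ gives a homotopy over $X$ from $vu$ to $t_{\sd^{m+2}K}$, which is homotopic over $X$ to $t_K$. \qed

Taking $P$ to be a sphere mapping to a single point $x$, we see that the fiber $\eps^{-1}(x)$ is nonempty and that every map from a sphere into it is null-homotopic in it.

\textbf{Step 2}: We pass to compact subsets and obtain a local criterion.

Let $\G$ be an abelian sheaf on a Hausdorff space $Y$, with Godement's canonical flasque resolution $\I^\bullet$. Define $\hat H^*(Y;\G)$ to be the total cohomology of the double complex
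\[
\prod_{K_0\subset\cdots\subset K_p}\Gamma(K_0;\I^q),
\]
where the $K_j$ run over the compact subsets of $Y$. The differential in $p$ is the standard one for computing $\dlim p$. By (S1) there is a first quadrant spectral sequence
\begin{equation}\label{ss}
E_2^{pq}=\dlim p_K\,H^q(K;\G)\ \Longrightarrow\ \hat H^{p+q}(Y;\G).
\end{equation}
Restriction gives a map $H^*(Y;\G)\to\hat H^*(Y;\G)$. All of this is natural for continuous maps $f$, using $K\mapsto f(K)$ on indices. By (L) and (\ref{ss}), we may reindex along any order-preserving map with cofinal image from a directed set to the set of compact subsets.

Lemma 2.1: The map $H^*(Y;\G)\to\hat H^*(Y;\G)$ is an isomorphism if $Y$ is locally compact and $\sigma$-compact, or if $Y$ is an open subset of a CW complex.

Proof: In both cases a map out of $Y$ is continuous as soon as it is continuous on compact sets. So $\varprojlim\Gamma(K;\I^q)=\Gamma(Y;\I^q)$, and it suffices to show that $\dlim p\Gamma(K;\I^q)=0$ for $p>0$. In the first case there is a cofinal sequence of compact sets, and the transition maps are onto by (S1).

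In the second case, CW complexes are perfectly normal, so $Y=\{\varphi>0\}$ for a continuous function $\varphi$ on a CW complex $E_0$. The graph of $1/\varphi$ embeds $Y$ as a closed subset of the CW complex $E=E_0\times\mathbb R$. We use the compact sets $L\cap Y$, where $L$ runs over the finite subcomplexes of $E$. If $D$ is a downward closed set of finite subcomplexes with union $E_D$, then
\[
\varprojlim_{L\in D}\Gamma(L\cap Y;\I^q)=\Gamma(E_D\cap Y;\I^q).
\]
The set $E_D\cap Y$ is closed in the paracompact space $Y$, so these sections extend to $Y$ by (S1). Now apply (L). \qed

Lemma 2.2: For $U\subset X$ open, the inclusion $SU\subset\eps^{-1}U$ induces an isomorphism $H^*(\eps^{-1}U;\F)\to H^*_\sing(U;\F)$.

Proof: Let $\mathcal H$ be the category of compact ENRs over $U$, with maps taken up to homotopy over $U$. Let $E$ be either $SU$ or $\eps^{-1}U$. Every compact subset of $E$ lies in a compact polyhedron in $E$. So the compact ENRs $K\subset E$ are cofinal among its compact subsets, and they form an ind-object of $\mathcal H$.

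For $P$ in $\mathcal H$, the set $\varinjlim_K\mathrm{Hom}_{\mathcal H}(P,K)$ consists of the classes of maps $P\to E$ over $U$. It is a single point, by lemma 1.1 applied to $U$ or to $X$. By Yoneda's lemma, the inclusion $SU\subset\eps^{-1}U$ therefore induces an isomorphism of ind-objects. By (S2) it induces an isomorphism of the pro-groups $\{H^q(K;\F)\}$. We conclude by (L), (\ref{ss}) and lemma 2.1. \qed

Proposition 2.3: The comparison map for $\F$ is bijective in degrees $\le n$ on every open subset of $X$ if and only if, for every $x\in X$,
\[
\F_x\xrightarrow{\ \sim\ }\varinjlim_{U\ni x}H^0_\sing(U;\F)
\quad\text{and}\quad
\varinjlim_{U\ni x}H^q_\sing(U;\F)=0\ \text{ for }1\le q\le n.\tag{$*$}
\]
In that case it is also injective in degree $n+1$.

Proof: The condition is necessary because sheaf cohomology classes of positive degree vanish locally. Conversely, by lemma 2.2, condition $(*)$ at all points says that $\F\cong\eps_*\eps^*\F$ and that $R^q\eps_*\eps^*\F=0$ for $1\le q\le n$. The Leray spectral sequence gives the result. \qed

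\textbf{Step 3}: In this step and the next, $X$ is metrizable and $LC^n$. We show that the low-degree cohomology of the fibers of $\eps$ can be killed, uniformly in $x$, inside finite subcomplexes.

Lemma 3.1: Let $Y$ be a profinite space over $X$ and let $0\le k\le n$. Regard $Y\times D^k$ as a space over $X$ through $Y$. Then every map $g\colon Y\times S^{k-1}\to SX$ over $X$ extends to a map $Y\times D^k\to SX$ over $X$.

For $k=0$ this says that $Y\to X$ lifts to $SX$.

Proof: Embed $Y$ in $\mathbb R$. The image of $g$ lies in a finite subcomplex $K$. By (R1), $g$ extends to $\bar g\colon N\times S^{k-1}\to K$, where $N\supset Y$ is a finite union of closed intervals. The map $\eps\bar g$ and the given map $Y\times D^k\to X$ together define a map to $X$ on the closed subset
\[
(N\times S^{k-1})\cup(Y\times D^k)\subset N\times D^k.
\]
Since $N\times D^k$ has dimension at most $n+1$, this map extends to a neighborhood by (R2). After shrinking $N$, it extends to all of $N\times D^k$.

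Thus $P=K\cup_{\bar g}(N\times D^k)$ is a compact ENR over $X$. By lemma 1.1 there is a map $v\colon P\to SX$ over $X$, and $v|_K$ is homotopic over $X$ to the inclusion. So $g$ is homotopic over $X$ to $vg$, which extends over $Y\times D^k$. Inserting this homotopy in a collar of $Y\times S^{k-1}$ gives the extension of $g$. \qed

To apply the lemma we resolve compact spaces by profinite families of cells. Let $Y\to B$ be a surjection from a profinite space to a compact metrizable space. Let $Y_k$ be the $(k+1)$-fold fiber power of $Y$ over $B$, which is again profinite. Glue the spaces $Y_k\times\Delta^k$, for $0\le k\le m$, along their faces, using the projections $Y_k\to Y_{k-1}$. Call the result $E^m(Y/B)$. It is a compact Hausdorff space over $B$.

For an abelian group $A$, write $\tilde H^*(Z;A)$ for reduced sheaf cohomology with constant coefficients. We take it to be $0$ if $Z$ is empty. The fiber of $E^m(Y/B)$ over $b$ is $E^m(Y_b/\mathrm{pt})$, and
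\begin{equation}\label{acyc}
\tilde H^q(E^m(Y_b/\mathrm{pt});A)=0\quad\text{for }q<m.
\end{equation}
Indeed, for finite $Y_b$ this space is the $m$-skeleton of the acyclic $\Delta$-complex of all tuples in $Y_b$. The general case follows by writing $Y_b$ as an inverse limit of finite sets and using the continuity of cohomology. By (S2) and the Leray spectral sequence,
\begin{equation}\label{inj}
\tilde H^m(B;A)\to\tilde H^m(E^m(Y/B);A)\quad\text{is injective.}
\end{equation}

Proposition 3.2: Let $K$ and $L$ range over the finite subcomplexes of $SX$.

a) Given $K$ and $q<n$, there is $L\supset K$ such that $\tilde H^q(L_x;A)\to\tilde H^q(K_x;A)$ is zero for all $x\in X$ and all $A$.

b) For all $x$ and $A$, we have $\varprojlim_K\tilde H^n(K_x;A)=0$.

Proof: a) Choose a surjection $Y\to K$ with $Y$ profinite. We have natural maps
\[
a\colon E^q(Y/K)\to K\subset SX,\qquad j\colon E^q(Y/K)\to E^{q+1}(Y/\eps K).
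\]
Apply lemma 3.1 in turn to the families of cells $Y_k\times\Delta^k$ of $E^{q+1}(Y/\eps K)$, where $k\le q+1\le n$. This gives a map $b\colon E^{q+1}(Y/\eps K)\to SX$ over $X$. Apply it next to the families $Y_k\times\Delta^k\times[0,1]$ of $E^q(Y/K)\times[0,1]$, where $k+1\le n$. This gives a homotopy over $X$ from $a$ to $bj$. Let $L$ contain $K$ and the images of $b$ and of the homotopy.

If $K_x$ is empty there is nothing to prove. Otherwise the composite
\[
\tilde H^q(L_x;A)\to\tilde H^q(K_x;A)\to\tilde H^q(E^q(Y_x/K_x);A)
\]
factors through $\tilde H^q(E^{q+1}(Y_x/\mathrm{pt});A)$, which is zero by (\ref{acyc}). The second map is injective by (\ref{inj}), so the first is zero.

b) Let $\alpha=(\alpha_K)$ belong to the limit. For a map $f$ from a compact Hausdorff space $Z$ to $\eps^{-1}(x)$, we get a class $f^*\alpha\in\tilde H^n(Z;A)$. It depends only on the homotopy class of $f$. By step 1 it vanishes if $Z$ is a sphere. For $n=0$ this says that each $\alpha_K$ is represented by a constant function, so we are done.

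Let $n\ge1$ and suppose $K_x$ is nonempty. Choose a surjection $Y\to K_x$ with $Y$ profinite. Put $E=E^n(Y/K_x)$ and $E'=E^{n-1}(Y/K_x)$, and let $f\colon E\to K_x\subset\eps^{-1}(x)$ be the natural map. As in a), lemma 3.1 shows that $f|_{E'}$ is homotopic to a constant within $\eps^{-1}(x)$. Since $E'\subset E$ is a cofibration, $f$ is homotopic to a map which factors through some
\[
f'\colon E/E'=(Y_n\times\Delta^n)/(Y_n\times\partial\Delta^n)\to\eps^{-1}(x).
\]
The group $\tilde H^n(E/E';A)$ consists of the locally constant functions $Y_n\to A$. The value of a class at $y$ is its restriction to the sphere $\{y\}\times\Delta^n/\partial\Delta^n$. Hence $f'^*\alpha=0$, so $f^*\alpha=0$, and $\alpha_K=0$ by (\ref{inj}). \qed

\textbf{Step 4}: We compare singular cohomology with $\hat H^*$ and deduce theorem A. By lemma 2.1, the comparison map factors as
\[
H^i(X;\F)\to\hat H^i(X;\F)\to\hat H^i(SX;\F)\cong H^i_\sing(X;\F).
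\]

Proposition 4.1: If $X$ is metrizable and $LC^n$, then for every abelian sheaf $\F$ the map $\hat H^i(X;\F)\to H^i_\sing(X;\F)$ is bijective for $i\le n$ and injective for $i=n+1$.

Proof: Every compact subset of $X$ is the image of a profinite space, which lifts to $SX$ by lemma 3.1. So the sets $\eps K$, for finite subcomplexes $K\subset SX$, are cofinal among the compact subsets of $X$. We index both double complexes by these $K$.

Let $\I^\bullet$ and $\mathcal J^\bullet$ be the Godement resolutions of $\F$ and $\eps^*\F$. Let $D_K$ be the cone of $\Gamma(\eps K;\I^\bullet)\to\Gamma(K;\mathcal J^\bullet)$. The cohomology of the cone of the map of total complexes is the abutment of a spectral sequence with $E_2^{pq}=\dlim p_KH^q(D_K)$. We must show that this abutment vanishes in degrees $\le n$. By (L), it suffices to prove that $\{H^q(D_K)\}$ is pro-zero for $q<n$ and that $\varprojlim H^n(D_K)=0$.

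The complex $D_K$ is the complex of global sections of the cone of
\[
\I^\bullet|_{\eps K}\to(\eps|_K)_*(\mathcal J^\bullet|_K).
\]
This cone is a bounded below complex of soft sheaves on $\eps K$, and we extend it by zero to $X$. Let $\mathcal H^q_K$ be its cohomology sheaves. By (S2),
\[
(\mathcal H^q_K)_x=\tilde H^q(K_x;\F_x),
\]
and in particular $\mathcal H^q_K=0$ for $q<0$. There is a spectral sequence $H^p(X;\mathcal H^q_K)\Rightarrow H^{p+q}(D_K)$, natural in $K$.

By proposition 3.2a), the system of sheaves $\{\mathcal H^q_K\}$ is pro-zero for $q<n$. Pro-zero systems are closed under subquotients and extensions. So $\{H^q(D_K)\}$ is pro-zero for $q<n$, and so is the kernel of the edge map $H^n(D_K)\to\Gamma(X;\mathcal H^n_K)$. Thus we have injections
\[
\varprojlim H^n(D_K)\hookrightarrow\varprojlim\Gamma(X;\mathcal H^n_K)\hookrightarrow\prod_{x\in X}\varprojlim_K\tilde H^n(K_x;\F_x).
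\]
The last group is zero by proposition 3.2b). \qed

Proof of theorem A: By proposition 2.3 it suffices to verify $(*)$ at each point $x$. In case b), this is the hypothesis. In case a), $x$ has a basis of open neighborhoods $V$ which are locally compact, $\sigma$-compact, metrizable and $LC^n$. By lemma 2.1 and proposition 4.1, the comparison map on each $V$ is bijective in degrees $\le n$. Taking the direct limit over $V$ gives $(*)$. \qed

\textbf{Step 5}: We treat sheaves of groups. Together with theorem A, the next result shows that locally compact metrizable $LC^n$ spaces have property $P_n$.

Proposition 5.1: Let $X$ be locally compact, metrizable and $LC^1$, and let $\G$ be a sheaf of groups on $X$. Then $H^1(X;\G)\to H^1(SX;\eps^*\G)$ is bijective.

Proof: We view sheaves as \'etal\'e spaces. First, $\G\cong\eps_*\eps^*\G$. Indeed, a section of $\eps^*\G$ over $\eps^{-1}U$ is constant on the fibers of $\eps$, which are path-connected. So it comes from a unique set-theoretic section of $\G$ over $U$. Convergent sequences lift to $SX$ by lemma 3.1, so this section is continuous.

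It now suffices to show that every $\eps^*\G$-torsor $\mathcal T$ has a section over the preimage of some neighborhood of each $x\in X$. For then $\eps_*\mathcal T$ is a $\G$-torsor, and $\eps_*$ and $\eps^*$ are inverse on isomorphism classes, because every map of torsors is an isomorphism.

Over each fiber of $\eps$, the torsor $\mathcal T$ is a covering space. The fibers are simply connected by step 1. So path lifting gives canonical bijections $\tau_{e,e'}\colon\mathcal T_e\to\mathcal T_{e'}$ whenever $\eps e=\eps e'$, compatible with composition. We claim:

($\dagger$) If $Y$ is profinite and $a,b\colon Y\to SX$ satisfy $\eps a=\eps b$, then the bijection $a^*\mathcal T\to b^*\mathcal T$ given by $\tau$ is continuous.

To see this, choose a homotopy $H$ over $X$ from $a$ to $b$, by lemma 3.1. An element of $\mathcal T_{a(y)}$ continues to a section of $H^*\mathcal T$ along $\{y\}\times[0,1]$. By (S1) this extends to $W\times[0,1]$ for a neighborhood $W$ of $y$. The two ends of the extension correspond under $\tau$, which proves ($\dagger$).

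Let $B$ be a compact neighborhood of $x$. Choose a surjection $Y\to B$ with $Y$ profinite, and a lift $a\colon Y\to SX$. Fix $c\in\eps^{-1}(x)$ and $t\in\mathcal T_c$. By ($\dagger$), $y\mapsto\tau_{c,a(y)}t$ is a continuous section of $a^*\mathcal T$ over $Y_x$. Extend it to a section $s$ near $Y_x$. By ($\dagger$) again, the equation
\[
\tau_{a(y),a(y')}s(y)=s(y')
\]
holds on an open subset of $Y\times_BY$ containing $Y_x\times Y_x$. By compactness we may shrink $B$, and replace $Y$ by the preimage of the new $B$, so that $s$ is defined on all of $Y$ and the equation always holds.

For $e\in\eps^{-1}B$, put $\bar s(e)=\tau_{a(y),e}s(y)$, where $y\in Y$ is any point over $\eps e$. Let $b\colon Y'\to\eps^{-1}B$ be a map from a profinite space. By ($\dagger$), $\bar sb$ is continuous after composition with the quotient map $Y'\times_BY\to Y'$, so it is continuous. Thus $\bar s$ is continuous on every compact subset of $\eps^{-1}B$. This set is closed in a CW complex, so $\bar s$ is the required section. \qed

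\textbf{Step 6}: We prove that the hypotheses are necessary.

Proposition 6.1: A metrizable space $X$ with property $P_n$ is $LC^n$.

Proof: Let $U$ be an open neighborhood of $x$, and let $B\subset U$ be a closed neighborhood of $x$. For the sheaf $A_B$, the comparison map is $H^q(B;\underline A)\to H^q(\eps^{-1}B;\underline A)$. It is surjective by hypothesis. So any class in $H^q(\eps^{-1}U;\underline A)$, restricted to $\eps^{-1}B$, comes from $B$. Over $\eps^{-1}V$, for a small enough open $V\ni x$, it is therefore constant if $q=0$ and trivial if $q>0$. This holds for abelian $A$ and $q\le n$, and for any group $A$ and $q=1$.

For abelian $A$, lemma 2.2 lets us apply this to classes in $H^q_\sing(U;A)$. Taking the characteristic function of the path component of $x$ in $U$, we see that $X$ is locally path-connected. For $1\le q\le n$, embed $H_q(U;\Z)$ in a divisible group $A$, and take the class given by this embedding. We see that $H_q(V;\Z)\to H_q(U;\Z)$ is zero for small $V$.

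Now let $U$ be path-connected and let $A=\pi_1(U,x)$. The space $\eps^{-1}U$ is locally contractible, and it is path-connected by lemma 1.1. The homomorphism $\pi_1(\eps^{-1}U)\to A$ induced by $\eps$ defines an $A$-torsor on it. This torsor is trivial over $\eps^{-1}V$ for small $V$. Every loop in $V$ lifts to a loop in $\eps^{-1}V$ by lemma 1.1. The lift has trivial monodromy, so the loop is null-homotopic in $U$.

Thus the inverse system of path-connected open neighborhoods of $x$ has pro-trivial $\pi_1$ and pro-zero $H_q$ for $1\le q\le n$. By the Hurewicz theorem for inverse systems of pointed connected CW complexes [12, II.4.1], applied to the complexes $SU$, such a system has pro-trivial $\pi_q$ for all $q\le n$. So $X$ is $LC^n$. \qed

This completes the proof of theorem Ba). Part b) follows from it, proposition 6.1 and the next result. We use the theorem of Marde\v si\'c and Prasolov [11] that, under the continuum hypothesis,
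\begin{equation}\label{mp}
\dlim1_{f\in\mathbb N^{\mathbb N}}\ \bigoplus_{i\in\mathbb N}\Z^{f(i)}\neq0.
\end{equation}
Here functions are ordered pointwise, and the transition maps are the projections.

Proposition 6.2: Assume the continuum hypothesis. If $X$ is metrizable and $LC^0$ but not locally compact, there is an abelian sheaf $\F$ with $H^1(X;\F)=0$ and $H^1_\sing(X;\F)\ne0$.

Proof: Let $x$ have no compact neighborhood. Then each closed ball around $x$ contains an infinite closed discrete subset missing $x$. Inductively choose radii $r_i$ decreasing to $0$ and infinite closed discrete sets $\{x_{ij}:j\in\mathbb N\}$ with $r_{i+1}<d(x,x_{ij})\le r_i$. The set $M=\{x\}\cup\{x_{ij}\}$ is closed in $X$. Put $\F=\Z_M$.

Every open cover of $M$ has a refinement by disjoint open sets, so $H^1(X;\F)=0$. The sets $K_f=\{x\}\cup\{x_{ij}:j<f(i)\}$ are cofinal among the compact subsets of $M$, and
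\[
H^0(K_f;\underline\Z)=\Z\oplus\bigoplus_i\Z^{f(i)}.
\]
By (\ref{mp}), the term $E_2^{1,0}$ of (\ref{ss}) is nonzero, so $\hat H^1(X;\F)\neq0$. This group injects into $H^1_\sing(X;\F)$ by proposition 4.1 with $n=0$. \qed

Proof of theorem Bc): The space $J$ is locally contractible and not locally compact. So the statement fails under the continuum hypothesis, by proposition 6.2.

In the other direction, Bannister [1, Theorem 1.2] proves that the following holds after adding $\beth_\omega$ Cohen reals. For every sequence of towers $G_{i,\bullet}$ of abelian groups and every $p$, the natural map
\[
\bigoplus_i\dlim p_kG_{i,k}\to\dlim p_{f\in\mathbb N^{\mathbb N}}\bigoplus_iG_{i,f(i)}
\]
is an isomorphism. In particular, for any abelian groups $A_{ij}$, the system $\bigoplus_i\bigoplus_{j<f(i)}A_{ij}$ has vanishing $\dlim p$ for $p>0$. We work in this model. By proposition 4.1 and the first lines of the proof of lemma 2.1, it suffices to show that $\dlim p\Gamma(K;\I)=0$ for $p>0$ and every flasque sheaf $\I$ on $J$.

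Let $o$ be the center of $J$. Let $e_{ij}$ be the open segment of the $j$th interval at distance between $2^{-i-1}$ and $2^{-i}$ from $o$, and let $v_{ij}$ be its outer endpoint. For nondecreasing $f$, the sets
\[
K_f=\{o\}\cup\bigcup_i\bigcup_{j<f(i)}(e_{ij}\cup\{v_{ij}\})
\]
are compact, and they are cofinal among the compact subsets of $J$. Filter $\Gamma(K_f;\I)$ by taking germs, first at $o$ and then at the $v_{ij}$. Since $\I$ is soft on $K_f$, the graded pieces are
\[
\I_o,\qquad\bigoplus_i\bigoplus_{j<f(i)}\I_{v_{ij}},\qquad\bigoplus_i\bigoplus_{j<f(i)}\Gamma_c(e_{ij};\I).
\]
The first is a constant system, and the other two have the form considered above. So all three have vanishing higher derived limits, and hence so does $\Gamma(K_f;\I)$. \qed

\end{document}
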